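\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=30mm]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\allowdisplaybreaks

\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\SA}{\mathcal{S}}
\newcommand{\eps}{\varepsilon}
\newcommand{\io}{\text{ i.o.}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corol}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\title[Envelopes of affine recursions]{Envelopes of affine recursions\\ and coalescence on semi-algebraic sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Perpetuity, iterated random sequence, integral test, Borel--Cantelli lemma, extreme values, Fleming--Viot process}
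\subjclass{Primary 60H25, 60F15, 60G70; Secondary 60J05}

\begin{document}

\begin{abstract}
We determine the almost sure envelopes of the recursion $X_n=A_nX_{n-1}+B_n$ in $\R^d$ with i.i.d.\ coefficients. The only assumptions are the standard logarithmic conditions under which $X\stackrel{d}{=}AX+B$ has a solution. For every $u_n\uparrow\infty$, we have $|X_n|>u_n$ infinitely often if and only if $\sum_n\P(|X|\leq u_n<|AX+B|)=\infty$. This is the test for independent copies of $X$ when $u_{2n}=O(u_n)$, but not in general.

In the same generality, we find the asymptotic law of $\max_{k\leq n}|X_k|$, with a relative error that is uniform in $n$, and a test for its lower envelope. The proofs rest on an exact coalescence property that replaces irreducibility and mixing assumptions. As an application, we obtain a Kolmogorov-type test for a Fleming--Viot process.
\end{abstract}

\maketitle

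\section{Introduction}
We study the extreme values of the recursive sequence
\begin{align}\label{eq:seq}
X_n=A_nX_{n-1}+B_n,\qquad n\geq1,
\end{align}
where $(A_n,B_n)_n$ are i.i.d.\ copies of a pair formed by a real $d\times d$ matrix $A$ and a vector $B\in\R^d$. We write $|\cdot|$ for the Euclidean norm and $\|\cdot\|$ for the operator norm. Our standing assumption is
\begin{align}\label{eq:H}
\E[\log^+\|A\|]<\infty,\qquad \E[\log^+|B|]<\infty,\qquad \inf_{n\geq1}\tfrac1n\E[\log\|A_n\cdots A_1\|]<0.
\end{align}
For $d=1$ the last condition reads $\E[\log|A|]<0$. The stationary law of \eqref{eq:seq} is then that of the perpetuity $X$ defined by
\begin{align}\label{eq:affine}
X\stackrel{d}{=}AX+B,\qquad X\mbox{ independent of }(A,B).
\end{align}
We let $X_0$ be any point of the smallest algebraic set containing the support of $X$. This is no restriction when $d=1$ and the support is infinite. The monograph \cite{BDM16} gives an account of the theory.

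Le Bihan and Ko\l{}odziejek \cite[Theorem 7.1]{LBK} found an upper envelope for \eqref{eq:seq}. They take $d=1$, $0\leq A<1$, $B\geq0$, and suppose that $(A,B)$ has an admissible local dependence measure with respect to a regularly varying function $f$ of index $\rho>0$. If an associated constant $\lambda^\ast$ is positive and finite, then
\begin{align}\label{eq:LBK}
-\log\P(X>t)\sim\lambda^\ast f(t)\qquad\mbox{and}\qquad\limsup_{n\to\infty}\frac{X_n}{f^{-1}(\log n)}=(\lambda^\ast)^{-1/\rho}\quad\mbox{a.s.}
\end{align}
Behind this result is a general question: which sequences does an affine recursion exceed infinitely often? We answer it for every law satisfying \eqref{eq:H}.

Our first main result (Theorem \ref{thm:upper}) states that for every $u_n\uparrow\infty$, the event $\{|X_n|>u_n\io\}$ has probability one or zero according as
\[
\sum_n q(u_n),\qquad\mbox{where}\quad q(u)=\P(|X|\leq u<|AX+B|),
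\]
diverges or converges. One cannot replace $q(u)$ by $\P(|X|>u)$, even if $A=1/2$ and the tail of $B$ is arbitrarily light. One can do so whenever $u_{2n}=O(u_n)$. For such sequences, and for any polynomial $p$, the process $|p(X_n)|$ obeys the same test as if the $X_n$ were independent copies of $X$. The test for independent variables also governs the lower envelope at a finite endpoint of the support, with no monotonicity required (Corollary \ref{cor:BC}).

Our second main result (Theorems \ref{thm:max} and \ref{thm:klass}) concerns $M_n=\max_{1\leq k\leq n}|X_k|$ for unbounded $X$. There is a nonincreasing function $\Lambda$, comparable to $q$, such that
\[
\P(M_n\leq u)=(1+o(1))\,e^{-n\Lambda(u)}\qquad\mbox{as $u\to\infty$, uniformly in $n\geq1$}.
\]
We identify $\Lambda$ up to a factor $1+o(1)$. If $u_n\uparrow\infty$ and $n\Lambda(u_n)\to\infty$, then $M_n\leq u_n$ infinitely often if and only if $\sum_n\Lambda(u_n)e^{-n\Lambda(u_n)}=\infty$.

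These theorems do not compute the tail of $X$. They turn any information on that tail, such as the results of \cite{Kes73,Gol91,GG96,BK18,LBK,II26}, into information on the paths of \eqref{eq:seq}.

The main difficulty is that the chain need not forget its past. Two trajectories driven by the same coefficients approach each other, but in general they never meet, and the stationary sequence may fail to be strongly mixing \cite{And84}. Closeness does not suffice for an exact test, because the law of $X$ may be singular and a tiny change of $u$ may alter $\P(|X|>u)$ by a large factor. We show (Theorem \ref{thm:coal}) that trajectories do coalesce exactly when they are observed through semi-algebraic sets $D_n$ of bounded complexity: from some time on, either both lie in $D_n$ or neither does.

\subsection{Relation to the literature}
The closest results are \eqref{eq:LBK} and the lower envelope of Burdzy, Ko\l{}odziejek and Tadi\'c \cite[Theorem 6.1]{BKT22}. Both concern nonnegative scalar coefficients, require a local dependence measure, and locate the envelope up to a factor $1+o(1)$. The application in \cite{BKT22} is a law of the iterated logarithm for a Fleming--Viot process, which we sharpen to an integral test.

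Limit laws for maxima and passage times are known when $X$ has a power tail of Kesten type; see \cite{HRRV89} for $d=1$ and \cite{GLP,CM18} for matrices. The case of constant $B$ and $0\leq A\leq1$ was studied in \cite{Hit11}. For Harris chains, regeneration reduces the study of maxima to independent cycles \cite{OB87,Roo88,GK95}, and our formula for $\Lambda$ has the form introduced by O'Brien \cite{OB87}. Borel--Cantelli lemmas under mixing conditions can be found in \cite{CK01,DMR}. Condition \eqref{eq:H} provides neither regeneration, nor strong mixing, nor a regular tail.

Several ideas below have precedents. Lemma \ref{lem:key} is a relative of the splitting argument of Dubins and Freedman \cite{DF66} for monotone maps. That regular partitions may mix when the underlying process does not is familiar from hyperbolic dynamics \cite{Bow75}. The convergent half of the upcrossing test is an observation of Barndorff-Nielsen \cite{BN61}. For independent variables, Theorem \ref{thm:klass} is the Robbins--Siegmund criterion in the form due to Klass \cite{Kla85}. We transfer it by the weighted second moment argument of \cite{BPP95}.

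\subsection{Organization of the paper}
Sections \ref{sec:SA} and \ref{sec:eq} collect what we need about semi-algebraic sets and about equation \eqref{eq:affine}. Coalescence is established in Section \ref{sec:coal}. In Section \ref{sec:BC} we deduce a Borel--Cantelli lemma and the test for the lower envelope. The first main result is proved in Section \ref{sec:upper} and the second in Section \ref{sec:max}. Section \ref{sec:ex} treats the Fleming--Viot process.

\section{Semi-algebraic sets}\label{sec:SA}
The sign of a real number is $-1$, $0$ or $1$. We write $U(z,\eta)$ for the open ball with center $z$ and radius $\eta$.

\begin{defin}
For $\kappa\in\N$, let $\SA_\kappa$ be the class of sets $D\subset\R^d$ such that $\1_D(x)$ is a function of the signs of $p_1(x),\ldots,p_\kappa(x)$, for some polynomials $p_i$ of degree at most $\kappa$. Members of $\bigcup_\kappa\SA_\kappa$ are called semi-algebraic. We say that $D$ \emph{cuts} a set $E$ if $E$ meets both $D$ and its complement.
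\end{defin}

Half-spaces, balls, spherical shells and their complements belong to $\SA_2$. If $D$ cuts $E$, then it cuts every set containing $E$.

\begin{lemma}\label{lem:SA}
Let $\nu$ be a probability measure on $\R^d$, and let $S$ be the set of common zeros of all polynomials vanishing on $\operatorname{supp}\nu$. Then:
\begin{enumerate}
\item[(i)] $S$ is the smallest algebraic set with $\nu(S)=1$.
\item[(ii)] For each $\kappa$ there exist $\eta,\delta>0$ with the following property. For every polynomial $p$ of degree at most $\kappa$ there is a point $z$ such that $\nu(U(z,\eta))\geq2\delta$ and the sign of $p$ is constant on $S\cap U(z,2\eta)$.
\item[(iii)] If $D$ and $E$ are semi-algebraic, the affine maps $\Psi$ with $\Psi(E)\cap D\neq\emptyset$ form a Borel set.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) An algebraic set of full measure is closed, so it contains $\operatorname{supp}\nu$, and hence $S$.

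(ii) The restrictions to $S$ of polynomials of degree at most $\kappa$ form a finite-dimensional space $V$. Fix a norm on $V$. The zero element has constant sign, so it suffices to consider the unit sphere. If $p$ lies on it, then $p(z)\neq0$ for some $z\in\operatorname{supp}\nu$. By continuity, there is $\eta_p>0$ such that all elements of $V$ near $p$ have constant sign on $S\cap U(z,2\eta_p)$. Cover the sphere by finitely many such neighborhoods. Let $\eta$ be the least of the corresponding $\eta_p$, and $2\delta$ the least of the corresponding $\nu(U(z,\eta))$.

(iii) This set is semi-algebraic by the Tarski--Seidenberg theorem \cite[Section 2.2]{BCR98}.
\end{proof}

Part (iii) ensures that the events used below are measurable.

\section{\texorpdfstring{The equation $X\stackrel{d}{=}AX+B$}{The equation X=AX+B}}\label{sec:eq}
We index the coefficients by $\Z$ and put $\Psi_n(x)=A_nx+B_n$. For $m\leq n$, let
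\[
\Psi_{m,n}=\Psi_n\circ\cdots\circ\Psi_{m+1},\qquad \Pi_{m,n}=A_n\cdots A_{m+1},
\]
where empty products are identities. The following facts are classical \cite{FK60,BP92}.

\begin{thm}\label{thm:basic}
Under \eqref{eq:H} there is $c_0>0$ such that $e^{c_0n}\|\Pi_{0,n}\|\to0$ and $e^{c_0n}\|\Pi_{-n,0}\|\to0$ a.s. The series $X_n^\ast=\sum_{k\leq n}\Pi_{k,n}B_k$ converges a.s.\ and defines a stationary ergodic solution of \eqref{eq:seq}. Its marginal law $\nu$ is the unique solution of \eqref{eq:affine}.
\end{thm}

From now on, $S$ is the set associated with this $\nu$ in Lemma \ref{lem:SA}, and
\[
S_R=\{x\in S\colon|x|\leq R\}.
\]
By Fubini's theorem, the algebraic set $\Psi_n^{-1}(S)$ a.s.\ has full $\nu$-measure. Hence $\Psi_n(S)\subset S$ a.s.

\emph{Throughout, $X_n=\Psi_{0,n}(X_0)$, where $X_0$ takes values in $S$.} We let $\F_n$ be generated by $X_0$ and $(A_k,B_k)_{k\leq n}$, and assume that $(A_k,B_k)_{k\geq1}$ is independent of $\F_0$. This includes deterministic starting points in $S$ and the stationary start $X_0=X_0^\ast$.

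The next lemma describes the descent from a high level $u$. For $u>1$, set
\[
N=N(u)=2\lceil c_0^{-1}\log u\rceil.
\]

\begin{lemma}\label{lem:descent}
We have $\log^+|X_n^\ast|=o(n)$ a.s. Moreover, for fixed $C,R>0$:
\begin{enumerate}
\item[(i)] $\lim_{m\to\infty}\limsup_{u\to\infty}\P\big(\max_{m\leq n\leq N}\sup_{|x|\leq Cu}|\Psi_{0,n}(x)|\geq u\big)=0$.
\item[(ii)] $\lim_{u\to\infty}\P\big(\max_{0\leq n\leq N}\sup_{|x|\leq R}|\Psi_{0,n}(x)|\geq u\big)=0$.
\item[(iii)] $\sup_{n\geq N/2}\sup_{|x|\leq Cu}|\Psi_{0,n}(x)-X_n^\ast|\to0$ a.s.\ as $u\to\infty$.
\end{enumerate}
\end{lemma}
\begin{proof}
The increments of $\log(1+|X_n^\ast|)$ are stationary, and they are bounded above by the integrable variables $\log(1+\|A_n\|+|B_n|)$. By the ergodic theorem, $n^{-1}\log(1+|X_n^\ast|)$ converges a.s. The limit is $0$, since this is the limit in probability. Thus $\max_{0\leq n\leq N}|X_n^\ast|=o(u)$ a.s. Now use
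\begin{align}\label{eq:diff}
\Psi_{0,n}(x)=X_n^\ast+\Pi_{0,n}(x-X_0^\ast).
\end{align}
The maximum in (i) is a.s.\ at most $Cu\sup_{n\geq m}\|\Pi_{0,n}\|+o(u)$, and the one in (ii) is $o(u)$. This proves (i) and (ii). Part (iii) follows because $u\leq e^{c_0n}$ for $n\geq N/2$.
\end{proof}

\section{Coalescence}\label{sec:coal}
For $\kappa,m\in\N$ and $C>0$, define
\[
\eps_m(\kappa,C)=\sup\,\P\big(D_n\mbox{ cuts }\Psi_{0,n}(S_{C(1+u)})\mbox{ for some }n\geq m\big).
\]
The supremum is over all $u\geq0$ and all sequences $D_n\in\SA_\kappa$ with $D_n\subset\{|x|\geq u\}$. For $u=0$ the last condition is void.

\begin{thm}\label{thm:coal}
For all $\kappa$ and $C$, we have $\lim_{m\to\infty}\eps_m(\kappa,C)=0$.
\end{thm}

The proof uses two lemmas. In the first we fix the final time and move the initial time into the past. Put
\[
K_n(D,R)=\#\{m\leq n\colon D\mbox{ cuts }\Psi_{m,n}(S_R)\}.
\]

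\begin{lemma}\label{lem:key}
For all $\kappa$ and $R$ there exist $C_1\geq1$ and $c_1>0$ such that
\[
\P(K_n(D,R)\geq L)\leq C_1e^{-c_1L}\qquad\mbox{for all }D\in\SA_\kappa,\ n\in\Z,\ L\geq0.
\]
\end{lemma}
\begin{proof}
We may take $n=0$. Let $\mathcal{U}$ be the set of polynomials of degree at most $\kappa$ whose sign is not constant on $S_R$. For a polynomial $p$ of degree at most $\kappa$, set $p^{(j)}=p\circ\Psi_{-j,0}$, $j\geq0$. Since $p^{(j+1)}=p^{(j)}\circ\Psi_{-j}$, this is a Markov chain on the polynomials of degree at most $\kappa$. Let $K(p)$ be its total number of visits to $\mathcal{U}$.

Take $\eta$ and $\delta$ from Lemma \ref{lem:SA} (ii). By Theorem \ref{thm:basic}, $\Psi_{-j,0}(x)\to X_0^\ast$ a.s., uniformly in $|x|\leq R$. So there is $\ell\in\N$ such that, with probability at least $1-\delta$,
\[
\Psi_{-j,0}(S_R)\subset U(X_0^\ast,\eta)\qquad\mbox{for all }j\geq\ell.
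\]
Given $p$, let $z$ be as in Lemma \ref{lem:SA} (ii). With probability at least $\delta$, the last display holds and $X_0^\ast\in U(z,\eta)$. Then $\Psi_{-j,0}(S_R)\subset S\cap U(z,2\eta)$, and so $p^{(j)}\notin\mathcal{U}$, for all $j\geq\ell$. Hence
\[
\P(K(p)>\ell)\leq1-\delta,
\]
with $\ell$ and $\delta$ independent of $p$. The strong Markov property at the $(k\ell+1)$-th visit to $\mathcal{U}$ gives, by induction, $\P(K(p)>k\ell)\leq(1-\delta)^k$ for all $k$. Finally, if $p_1,\ldots,p_\kappa$ define $D$, then $K_0(D,R)\leq K(p_1)+\cdots+K(p_\kappa)$.
\end{proof}

\begin{lemma}\label{lem:fixedR}
For all $\kappa$ and $R$, uniformly over sequences $D_n\in\SA_\kappa$,
\[
\lim_{m\to\infty}\P\big(D_n\mbox{ cuts }\Psi_{0,n}(S_R)\mbox{ for some }n\geq m\big)=0.
\]
\end{lemma}
\begin{proof}
Choose $R'$ with $\P(|X|\leq R'-1)>1/2$. Let $L_n$ be the number of $i\in[1,n]$ for which $\Psi_{0,i}(S_R)\subset S_{R'}$. By \eqref{eq:diff} and the ergodic theorem, a.s.\ $L_n\geq n/2$ for all large $n$. For each $i$ counted in $L_n$, we have $\Psi_{0,n}(S_R)\subset\Psi_{i,n}(S_{R'})$. Thus, if $D_n$ cuts $\Psi_{0,n}(S_R)$, then $K_n(D_n,R')\geq L_n$. By Lemma \ref{lem:key}, the probability in question is at most
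\[
\P(L_n<n/2\mbox{ for some }n\geq m)+\sum_{n\geq m}C_1e^{-c_1n/2}.
\]
This bound does not depend on $(D_n)_n$ and tends to $0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:coal}]
Fix $\eps>0$ and choose $R$ with $\P(|X|>R-1)<\eps$. Take $m_1$ such that the probability in Lemma \ref{lem:fixedR} is at most $\eps$ for $m=m_1$. By Lemma \ref{lem:descent} (i) and (iii), there exist $m_2$ and $u_0>1$ such that, for $u\geq u_0$, we have $N/2\geq m_1$ and each of the events
\[
\{\Psi_{0,N/2}(S_{2Cu})\subset S_R\},\qquad\{\Psi_{0,n}(S_{2Cu})\subset U(0,u)\mbox{ for all }m_2\leq n\leq N\}
\]
has probability at least $1-\eps$. Suppose that both occur and that $D_n\subset\{|x|\geq u\}$ cuts $\Psi_{0,n}(S_{C(1+u)})$ for some $n\geq m_2$. Then $n>N\geq N/2+m_1$ and $D_n$ cuts $\Psi_{N/2,n}(S_R)$. By the choice of $m_1$, this has probability at most $\eps$. So the supremum over $u\geq u_0$ is at most $3\eps$ when $m\geq m_2$. For $u<u_0$, apply Lemma \ref{lem:fixedR} with radius $C(1+u_0)$.
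\end{proof}

\begin{corol}\label{cor:01}
Let $D_n\in\SA_\kappa$, $n\geq1$. Almost surely, for all $x,y\in S$,
\[
\1_{D_n}(\Psi_{0,n}(x))=\1_{D_n}(\Psi_{0,n}(y))\qquad\mbox{for all large }n.
\]
The probability $\P(X_n\in D_n\io)$ equals $0$ or $1$ and does not depend on $X_0$.
\end{corol}
\begin{proof}
The first assertion follows from Lemma \ref{lem:fixedR} with $R=1,2,\ldots$. Fix $x_0\in S$ and apply it from time $k\geq0$ on. The event $\{X_n\in D_n\io\}$ then coincides a.s.\ with $\{\Psi_{k,n}(x_0)\in D_n\io\}$. So its probability does not depend on $X_0$. It is independent of every $\F_k$, and therefore of itself.
\end{proof}

\begin{remark}
Neither hypothesis can be dropped. For $X_0\in S$, consider $A=1/2$, $B=0$ and $D_n=(0,\infty)$. For bounded complexity, let $A=1/2$, let $B$ be uniform on $\{0,1/2\}$, and let $D_n$ consist of those $x\in[0,1]$ for which the fractional part of $2^nx$ is at most $1/2$. The events $\{X_n^\ast\in D_n\}$ all coincide a.s.\ and have probability $1/2$. Convexity is no substitute. Indeed, $(X_n,X_n^2)$ is again an affine recursion, and every subset of a parabola is the trace of a convex set.
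\end{remark}

\section{\texorpdfstring{A Borel--Cantelli lemma and the lower envelope}{A Borel-Cantelli lemma and the lower envelope}}\label{sec:BC}
In this section $(D_n)_{n\geq1}$ is an arbitrary sequence in some $\SA_\kappa$. Let $(u_n)_n$ be a nondecreasing nonnegative sequence with $D_n\subset\{|x|\geq u_n\}$; the choice $u_n\equiv0$ is always possible. Let $(r_n)_n$ satisfy
\[
R\leq r_n\leq C(1+u_n)\qquad\mbox{for all large }n,
\]
where $C$ and $R$ are constants and $\nu(S_R)>0$. We call a time $n\geq1$ a \emph{hit} if $X_n^\ast\in D_n$, and a \emph{return} if $|X_n^\ast|\leq r_n$. Let $H_n\in\F_n$ be the event that $n$ is the first return at or after some hit.

\begin{thm}\label{thm:BC}
The event $\{X_n\in D_n\io\}$ has probability one if $\sum_n\P(H_n)=\infty$, and probability zero otherwise.
\end{thm}
\begin{proof}
By Corollary \ref{cor:01} we may take $X_n=X_n^\ast$. By ergodicity there are infinitely many returns. If the series converges, only finitely many $H_n$ occur, so there are finitely many hits.

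Conversely, suppose that the probability is not one. It is then zero, by Corollary \ref{cor:01}. Enlarge $C$ so that $\P(|X|>C)\leq1/6$, and choose $m$ with $\eps_m(\kappa,C)\leq1/6$. The event
\[
G_n=\{\Psi_{n,j}(S_{C(1+u_n)})\cap D_j=\emptyset\mbox{ for all }j\geq n+m\}
\]
is independent of $\F_n$. If it fails, then for some $j\geq n+m$ the set $D_j$ either cuts or contains $\Psi_{n,j}(S_{C(1+u_n)})$. In the second case, $|X_n^\ast|>C$ or $j$ is a hit. Since $D_j\subset\{|x|\geq u_n\}$ for $j\geq n$, there is $n_0$ such that
\[
\P(G_n^c)\leq\tfrac16+\tfrac16+\P(\mbox{there is a hit after }n)\leq\tfrac12,\qquad n\geq n_0.
\]
We may also assume that $r_n\leq C(1+u_n)$ for $n\geq n_0$.

Suppose that $H_n\cap G_n$ occurs, with $n\geq n_0$. Then $n$ is a return, and there are no hits from time $n+m$ on. Any $n'>n$ for which $H_{n'}$ occurs is therefore the first return at or after a hit in $(n,n+m)$. There are at most $m-1$ such $n'$. Hence at most $m$ of the events $H_n\cap G_n$, $n\geq n_0$, occur together, and
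\[
\frac12\sum_{n\geq n_0}\P(H_n)\leq\sum_{n\geq n_0}\P(H_n\cap G_n)\leq m.\qedhere
\]
\end{proof}

\begin{corol}\label{cor:BC}\
\begin{enumerate}
\item[(i)] Suppose that $D_n\subset\{u_n\leq|x|\leq C(1+u_n)\}$ for all $n$. Then $X_n\in D_n$ i.o.\ a.s.\ if and only if $\sum_n\P(X\in D_n)=\infty$. In particular, this holds for every uniformly bounded sequence in $\SA_\kappa$.
\item[(ii)] Let $d=1$, and let $X$ be bounded below with infinite support. For every bounded sequence $(v_n)_n$ and every $X_0$, we have $X_n<v_n$ i.o.\ a.s.\ if and only if $\sum_n\P(X<v_n)=\infty$.
\end{enumerate}
\end{corol}
\begin{proof}
(i) Enlarge $C$ so that $\nu(S_C)>0$, and take $r_n=C(1+u_n)$. Every hit is a return, so $H_n=\{X_n^\ast\in D_n\}$.

(ii) Here $S=\R$. By Corollary \ref{cor:01} we may take $X_n=X_n^\ast$. Now apply (i) to $D_n=[\operatorname{ess\,inf}X,v_n)$.
\end{proof}

\section{\texorpdfstring{Upper envelope for $(X_n)_n$}{Upper envelope}}\label{sec:upper}
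We write $u_n\uparrow\infty$ for a positive nondecreasing sequence tending to infinity. By stationarity,
\begin{align}\label{eq:q}
q(u)=\P(|X_0^\ast|\leq u<|X_1^\ast|)=\P(|X_0^\ast|>u\geq|X_1^\ast|).
\end{align}
Each event in the following theorem has probability zero or one, by Corollary \ref{cor:01}.

\begin{thm}\label{thm:upper}
Assume \eqref{eq:H} and let $u_n\uparrow\infty$.
\begin{enumerate}
\item[(i)] We have
\[
\P(|X_n|>u_n\io)=1\quad\iff\quad\sum_nq(u_n)=\infty.
\]
\item[(ii)] If $u_{2n}=O(u_n)$, then for every polynomial $p$ on $\R^d$,
\[
\P(|p(X_n)|>u_n\io)=1\quad\iff\quad\sum_n\P(|p(X)|>u_n)=\infty.
\]
\item[(iii)] In \textup{(i)} one may replace $q(u_n)$ by $\P(|X|>u_n)$ if $u_{2n}=O(u_n)$, or if $\limsup_{u\to\infty}\P(|X|>Cu)/\P(|X|>u)<1$ for some $C$.
\end{enumerate}
\end{thm}

For part (ii) we need a reduction.

\begin{lemma}\label{lem:reduce}
Let $p$ be a polynomial such that $p(X)$ is unbounded. Then $p(X_n^\ast)=\ell(\hat X_n^\ast)+p(0)$, where $\ell$ is linear and $(\hat X_n^\ast)_n$ is the stationary solution of an affine recursion satisfying \eqref{eq:H}. This recursion can be chosen so that, for some $J\in\N$ and $c>0$, its matrix products satisfy
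\begin{align}\label{eq:obs}
\max_{0\leq j\leq J}\P\big(|\ell(\hat\Pi_{0,j}x)|>c|x|\big)>c\qquad\mbox{for all }x\neq0.
\end{align}
\end{lemma}
\begin{proof}
Let $k=\deg p$, and let $\Phi(x)$ be the vector of all monomials of degrees $1,\ldots,k$. Then $p=\ell\circ\Phi+p(0)$ with $\ell$ linear. An affine map $\Psi(x)=ax+b$ determines a unique affine map $\hat\Psi$ with $\hat\Psi\circ\Phi=\Phi\circ\Psi$, and this correspondence respects composition. The constant term of $\hat\Psi$ is $\Phi(b)$, and its linear part has norm $O(\|a\|(1+\|a\|+|b|)^{k-1})$. Applied to $\Psi_1$, this gives the logarithmic moments. Applied to $\Psi_{0,n}$, it shows that $\|\hat\Pi_{0,n}\|$ a.s.\ decays exponentially, since $\log^+|\Psi_{0,n}(0)|=o(n)$ by Lemma \ref{lem:descent} and \eqref{eq:diff}. The infimum in \eqref{eq:H} is the a.s.\ exponential growth rate of the products \cite{FK60}. Thus the recursion for $\Phi(X_n^\ast)$ satisfies \eqref{eq:H}.

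Let $W$ be the space of all $x$ such that $\ell(\hat\Pi_{0,j}x)=0$ a.s.\ for every $j\geq0$. Then $W\subset\ker\ell$, and $\hat A_1W\subset W$ a.s.\ by Fubini's theorem. We pass to the quotient by $W$, which does not increase norms and so preserves \eqref{eq:H}. Now each unit vector $x$ satisfies $\P(|\ell(\hat\Pi_{0,j}x)|>c)>c$ for some $j$ and $c>0$. By Fatou's lemma, this inequality persists in a neighborhood of $x$. Compactness of the sphere gives \eqref{eq:obs}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:upper}]
By Corollary \ref{cor:01} we may take $X_n=X_n^\ast$.

(i) Suppose that $\sum_nq(u_n)<\infty$. Then a.s.\ only finitely many $n$ satisfy $|X_{n-1}|\leq u_n<|X_n|$. So for large $n$, the inequality $|X_{n-1}|\leq u_{n-1}$ implies $|X_n|\leq u_n$. By ergodicity it holds infinitely often, and hence it holds for all large $n$.

If $\sum_nq(u_n)=\infty$, apply Theorem \ref{thm:BC} with $D_n=\{|x|>u_n\}$ and $r_n=u_n$. The event $H_{n+1}$ contains $\{|X_n|>u_n\geq|X_{n+1}|\}$, so $\P(H_{n+1})\geq q(u_n)$ by \eqref{eq:q}.

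(iii) Since $q(u)\leq\P(|X|>u)$, we need only consider the case $\sum_n\P(|X|>u_n)=\infty$. By Corollary \ref{cor:BC} (i), it suffices to find $C$ with
\[
\sum_n\P(u_n<|X|\leq Cu_n)=\infty.
\]
This is immediate under the condition on the tail. Suppose instead that $u_{2n}\leq Cu_n$. If exactly $k$ indices satisfy $u_n<t$, then exactly $\lceil k/2\rceil$ indices satisfy $u_n<t\leq u_{2n}$. Therefore
\[
\sum_n\P(u_n<|X|\leq u_{2n})\geq\frac12\sum_n\P(|X|>u_n)=\infty.
\]

(ii) If the series converges, use the first Borel--Cantelli lemma. Conversely, suppose that a.s.\ $|p(X_n)|\leq u_n$ for all large $n$. We must show that the series converges, which is clear if $p(X)$ is bounded. Otherwise, by Lemma \ref{lem:reduce}, we may assume that $p=\ell+p(0)$ and that \eqref{eq:obs} holds for the recursion itself. Since $u_{n+J}=O(u_n)$, there is $C$ such that, for large $n$,
\[
\P\big(|p(X_j)|>u_j\mbox{ for some }j\geq n\mid\F_n\big)\geq\frac c2\qquad\mbox{on }\{|X_n|>Cu_n\}.
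\]
The left-hand side is a nonnegative supermartingale whose mean tends to $0$, so it tends to $0$ a.s. Thus a.s.\ $|X_n|\leq Cu_n$ for all large $n$, and (iii) yields $\sum_n\P(|X|>Cu_n)<\infty$. For some $c'>0$ and all large $n$, the set $D_n=\{|p|>u_n\}\cap\{|x|\leq Cu_n\}$ lies in $\{c'u_n\leq|x|\leq Cu_n\}$. So $\sum_n\P(X\in D_n)<\infty$ by Corollary \ref{cor:BC} (i). Adding the two series completes the proof.
\end{proof}

In particular, if $\P(|X|>u)\asymp u^{-\alpha}$ with $\alpha>0$, as in \cite{Kes73,Gol91}, the test is $\sum_nu_n^{-\alpha}=\infty$. For light tails, the envelope in \eqref{eq:LBK} extends to all laws.

\begin{corol}\label{cor:limsup}
Let $f$ be continuous, strictly increasing and regularly varying with index $\rho>0$. Then, almost surely,
\[
\limsup_{n\to\infty}\frac{|X_n|}{f^{-1}(\log n)}=\lambda^{-1/\rho},\qquad\mbox{where}\quad\lambda=\liminf_{t\to\infty}\frac{-\log\P(|X|>t)}{f(t)}\in[0,\infty].
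\]
\end{corol}
\begin{proof}
For $c>0$, the sequence $u_n=cf^{-1}(\log n)$ satisfies $u_{2n}\sim u_n$. The series $\sum_n\P(|X|>u_n)$ converges if and only if $\E[e^{f(|X|/c)}]<\infty$. Since $f(t/c)\sim c^{-\rho}f(t)$, this expectation is finite if $c^{-\rho}<\lambda$. By Markov's inequality, it is infinite if $c^{-\rho}>\lambda$. Now use Theorem \ref{thm:upper} (iii).
\end{proof}

\begin{remark}
Some hypothesis is needed in Theorem \ref{thm:upper} (iii), however light the tail. Let $b_k=2^{k^3}$, and take integers $n_1=1$ and $n_k\geq2n_{k-1}$, growing as fast as we wish. Let $A=1/2$, and let $B$ take the values $b_1,b_2,\ldots$, with $\P(B\geq b_k)=1/(k^2n_k)$. Put $X_0=0$ and $u_n=2b_{k-1}$ for $n_{k-1}<n\leq n_k$.

Almost surely, for all large $k$, we have $\max_{1\leq n\leq n_k}B_n\leq b_{k-1}$. Hence $X_n\leq u_n$ for all large $n$. On the other hand, $X_0^\ast>2b_{k-1}$ as soon as $B_{-j}\geq b_k$ for some $0\leq j<k^2$. So $\P(X>2b_{k-1})\geq1/(2n_k)$ for $k\geq2$, and $\sum_n\P(X>u_n)=\infty$.
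\end{remark}

\section{\texorpdfstring{Maxima of $(X_n)_n$}{Maxima}}\label{sec:max}
Throughout this section $X$ is unbounded. Recall that $M_n=\max_{1\leq k\leq n}|X_k|$, and put $M_0=0$. For $u$ so large that $S_u\neq\emptyset$, define
\[
s_u(n)=\sup_{x\in S_u}\P(M_n\leq u\mid X_0=x),\qquad\Lambda(u)=-\lim_{n\to\infty}\frac1n\log s_u(n).
\]
By the Markov property, $s_u$ is submultiplicative. So the limit exists and $s_u(n)\geq e^{-n\Lambda(u)}$. The function $\Lambda$ is nonincreasing. We also put
\[
q_m(u)=\P\Big(|X_0^\ast|>u\geq\max_{1\leq k\leq m}|X_k^\ast|\Big),\qquad m\geq1,
\]
so that $q_1=q$.

\begin{thm}\label{thm:max}
Assume \eqref{eq:H}. As $u\to\infty$, we have $0<\Lambda(u)\to0$ and
\begin{align}\label{eq:ratio}
\sup_{n\geq1}\big|e^{n\Lambda(u)}\,\P(M_n\leq u)-1\big|\to0.
\end{align}
Moreover, $\Lambda(u)\asymp q(u)$ and
\begin{align}\label{eq:runs}
\lim_{m\to\infty}\limsup_{u\to\infty}\left|\frac{q_m(u)}{\Lambda(u)}-1\right|=0.
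\end{align}
\end{thm}

For the passage time $\tau_u=\min\{n\geq1\colon|X_n|>u\}$, relation \eqref{eq:ratio} shows that $\Lambda(u)\tau_u$ converges to the standard exponential law, together with all moments. By monotonicity in $u$, it also gives $\sup_u|\P(M_n\leq u)-e^{-n\Lambda(u)}|\to0$ as $n\to\infty$.

\begin{thm}\label{thm:klass}
Assume \eqref{eq:H}. Let $u_n\uparrow\infty$, with $\Lambda(u_1)<\infty$ and $n\Lambda(u_n)\to\infty$. The event $\{M_n\leq u_n\io\}$ has probability one if
\[
\sum_n\Lambda(u_n)e^{-n\Lambda(u_n)}=\infty,
\]
and probability zero otherwise.
\end{thm}

Both proofs depend on the following estimate.

\begin{lemma}\label{lem:ratio}
As $u\to\infty$, we have $0<\Lambda(u)\to0$ and $\sup_{n\geq0}e^{n\Lambda(u)}s_u(n)\to1$, and \eqref{eq:ratio} holds.
\end{lemma}
\begin{proof}
Fix a small $\eps>0$, and choose $R$ with $\P(|X|>R-1)<\eps$ and $\P(|X_0|>R)<\eps$. Let $u>R$ be large and $N=N(u)$. Define
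\[
T=\min\{n\geq1\colon\Psi_{0,n}(S_R)\not\subset S_u\},
\]
and for $k\geq0$ put
\[
a_k=\P\big(T>kN,\ \Psi_{0,kN}(S_R)\subset S_R\big),\qquad b_k=s_u(kN),\qquad z=e^{N\Lambda(u)}.
\]
We have $a_k^j\leq a_{kj}\leq b_{kj}$. Taking $j$-th roots and letting $j\to\infty$, we get
\begin{align}\label{eq:sandwich}
a_k\leq z^{-k}\leq b_k.
\end{align}
We will show that $a_k$ and $b_k$ are close, uniformly in $k$.

Call $((i-1)N,iN]$ the $i$-th block. It is \emph{good} if $\Psi_{(i-1)N,j}(S_u)\subset S_R$ for $j=iN$ and for at least $N/4$ times $j$ in the block, and \emph{bad} otherwise. Different blocks are independent. By Lemma \ref{lem:descent} (iii) and the ergodic theorem, a block is bad with probability at most $\eps$ when $u$ is large. By Lemma \ref{lem:descent} (ii), also $\P(T\leq N)\leq\eps$. Hence $a_1\geq1-2\eps$, and so
\[
1\leq z\leq(1-2\eps)^{-1}.
\]
In particular, $\Lambda(u)\to0$.

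Now start the chain at a point $x\in S_u$, and put
\[
\delta_i=\P\big(iN<T\leq(i+1)N,\ M_{(i+1)N}\leq u\big).
\]
Then $\delta_0\leq\eps$. Let $i\geq1$, and suppose that this event occurs with $T=n$. Write $E=S_R\cup\{x\}$ and $D=\{y\colon|y|>u\}$. Then $\Psi_{0,j}(E)\subset S_u$ for $j<n$, and $D$ cuts $\Psi_{0,n}(E)$. Each good block among the first $i$ contains at least $N/4$ times $j$ with $\Psi_{0,j}(E)\subset S_R$, and each such time is counted in $K_n(D,R)$. So either at least $i/2$ of these blocks are bad, or $K_n(D,R)\geq iN/8$. There are $N$ possible values of $n$. By Lemma \ref{lem:key}, for large $u$ and all $i\geq1$,
\[
\delta_i\leq2^i\eps^{i/2}+NC_1e^{-c_1iN/8}\leq2(2\sqrt\eps)^i.
\]

We split the event $\{M_{kN}\leq u\}$ according to the block containing $T$. If $T>kN$, then either the event defining $a_k$ occurs or the $k$-th block is bad. Using the Markov property and taking the supremum over $x$, we obtain
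\[
b_k\leq a_k+2\eps\,b_{k-1}+2\sum_{i=1}^{k-1}(2\sqrt\eps)^i\,b_{k-1-i},\qquad k\geq1.
\]
Therefore
\[
z^kb_k\leq z^ka_k+\theta\max_{j<k}z^jb_j,\qquad\mbox{where}\quad\theta=2\eps z+2z\sum_{i\geq1}(2z\sqrt\eps)^i=O(\sqrt\eps).
\]
Since $z^ka_k\leq1$ and $b_0=1$, induction gives $z^kb_k\leq(1-\theta)^{-1}$. Since $z^kb_k\geq1$ by \eqref{eq:sandwich}, the same inequality then gives $z^ka_k\geq1-\theta/(1-\theta)$.

We return to the given $X_0$. For $kN\leq n<(k+1)N$ and $n\geq1$, we have $s_u(n)\leq b_k$ and
\[
(1-\eps)a_{k+1}\leq\P(M_n\leq u)\leq s_u(n-1).
\]
Since $z=1+O(\eps)$ and $\eps$ is arbitrary, both limit relations follow. Finally, if $\Lambda(u)=0$ for some large $u$, then $\P(T=\infty)\geq\inf_ka_k>0$. The stationary sequence would then stay in $S_u$ forever with positive probability. This contradicts ergodicity, as $X$ is unbounded.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:max}]
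It remains to compare $\Lambda$ with $q_m$. We take $X_0=X_0^\ast$ and omit the argument $u$. By stationarity,
\[
q_n=\P(M_n\leq u)-\P(M_{n+1}\leq u),
\]
and $q_n$ is nonincreasing in $n$. Put $n_t=\lceil t/\Lambda\rceil$. For $0<h<t$,
\[
\frac{\P(M_{n_t}\leq u)-\P(M_{n_{t+h}}\leq u)}{n_{t+h}-n_t}\leq q_{n_t}\leq\frac{\P(M_{n_{t-h}}\leq u)-\P(M_{n_t}\leq u)}{n_t-n_{t-h}}.
\]
Using \eqref{eq:ratio} and letting $h\to0$, we find that $q_{n_t}\sim e^{-t}\Lambda$ for every $t>0$.

Write $\eps_m=\eps_m(2,1)$ and fix $x_0\in S$. By \eqref{eq:ratio}, the trajectory from $x_0$ leaves $S_u$ by time $n_t$ with probability at most $t+o(1)$. By the definition of $\eps_m$, the trajectory from any $x\in S_u$ is then outside $S_u$ at some time in $[m,n_t]$ with probability at most $\eps_m+t+o(1)$. Conditioning on $\F_1$, we get
\begin{align}\label{eq:again}
\P\Big(|X_0|>u\geq|X_1|,\ \max_{m<j\leq n_t}|X_j|>u\Big)\leq(\eps_m+t+o(1))\,q.
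\end{align}

By Theorem \ref{thm:coal} we can choose $m$ and $t$ with $\eps_m+t<1/2$. Decomposing according to the last exceedance of $u$ in $[0,m]$, we obtain for large $u$
\[
\frac q2\leq\P\Big(|X_0|>u\geq\max_{m<j\leq n_t}|X_j|\Big)\leq\sum_{i=0}^mq_{n_t-i}\leq(m+1)\,q_{n_{t/2}}.
\]
Since also $q\geq q_{n_t}$, this gives $q\asymp\Lambda$. For arbitrary $m$ and $t$, inequality \eqref{eq:again} shows that $0\leq q_m-q_{n_t}\leq(\eps_m+t+o(1))q$. Divide by $\Lambda$ and let $u\to\infty$, then $t\to0$, and then $m\to\infty$. This proves \eqref{eq:runs}.
\end{proof}

For Theorem \ref{thm:klass} we use the divergent half of the criterion in \cite{Kla85}.

\begin{lemma}[Klass]\label{lem:klass}
Let $(\xi_j)_j$ be i.i.d., let $(v_n)_n$ be nondecreasing, and put $p_n=\P(\xi_1>v_n)$. If $p_n\to0$, $np_n\to\infty$ and $\sum_np_ne^{-np_n}=\infty$, then $\max_{j\leq n}\xi_j\leq v_n$ i.o.\ a.s.
\end{lemma}

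\begin{proof}[Proof of Theorem \ref{thm:klass}]
Write $\Lambda_n=\Lambda(u_n)$, $\varphi_n=e^{-n\Lambda_n}$ and $E_n=\{M_n\leq u_n\}$. By Lemma \ref{lem:ratio}, for every sufficiently large integer $a$, all $n\geq a$ and all $k\geq0$,
\begin{align}\label{eq:two}
\tfrac12e^{-k\Lambda_n}\leq\P(M_k\leq u_n)\leq2e^{-k\Lambda_n},\qquad s_{u_n}(k)\leq2e^{-k\Lambda_n}.
\end{align}
We may also assume that $\Lambda_n\leq1$ and $\lceil1/\Lambda_n\rceil\leq n/2$ for $n\geq a$.

Suppose that $\sum_n\Lambda_n\varphi_n<\infty$. Since $\varphi_n-\varphi_{n+1}\leq\Lambda_n\varphi_n$ and $\varphi_n$ is bounded, we have $\sum_n|\varphi_{n+1}-\varphi_n|<\infty$. Given $b>a$, put $n_0=b$, and $n_{k+1}=n_k-\lceil1/\Lambda_{n_k}\rceil$ as long as $n_k\geq a$. The intervals $I_k=(n_{k+1},n_k]$ are disjoint, cover $[a,b]$, and lie in $(a/2,\infty)$. If $E_n$ occurs for some $n\in I_k$, then $M_{n_{k+1}}\leq u_{n_k}$. By \eqref{eq:two}, this has probability at most $2e^2\varphi_{n_k}$. Since $\sum_{n\in I_k}\Lambda_n\geq1$,
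\[
\varphi_{n_k}\leq\min_{n\in I_k}\varphi_n+\sum_{n\in I_k}|\varphi_{n+1}-\varphi_n|\leq\sum_{n\in I_k}\big(\Lambda_n\varphi_n+|\varphi_{n+1}-\varphi_n|\big).
\]
Sum over $k$ and let $b\to\infty$. This bounds $\P(\bigcup_{n\geq a}E_n)$ by a remainder of a convergent series, so $\P(E_n\io)=0$.

Suppose now that $\sum_n\Lambda_n\varphi_n=\infty$. Let $-\xi_j$ be i.i.d.\ standard exponential variables and $v_n=-\Lambda_n$. Then $p_n\sim\Lambda_n$ and $p_n\leq\Lambda_n$. By Lemma \ref{lem:klass}, the events $E_n'=\{\max_{j\leq n}\xi_j\leq v_n\}$ occur infinitely often. Let $\mu_j$ be the probability that $j$ is the first index $\geq a$ for which $E_j'$ occurs. Then $\sum_{j\geq a}\mu_j=1$ and
\[
\varphi_n=\P(E_n')=\sum_{j=a}^n\mu_je^{-(n-j)\Lambda_n},\qquad n\geq a.
\]
Put $Z=\sum_{n\geq a}\mu_n\1_{E_n}/\varphi_n$. By \eqref{eq:two} and the Markov property, $\E[Z]\geq1/2$ and $\P(E_j\cap E_n)\leq4\varphi_je^{-(n-j)\Lambda_n}$ for $a\leq j\leq n$. Hence
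\[
\E[Z^2]\leq8\sum_{n\geq a}\frac{\mu_n}{\varphi_n}\sum_{j=a}^n\mu_je^{-(n-j)\Lambda_n}=8.
\]
Thus $\P(\bigcup_{n\geq a}E_n)\geq\E[Z]^2/\E[Z^2]\geq1/32$, and so $\P(E_n\io)\geq1/32$.

This bound holds for every starting point in $S$ and for every shifted sequence $(u_{n+k})_n$. Since $u_n\to\infty$, the event $\{E_n\io\}$ is unchanged if the first $k$ terms are dropped from the maxima. Therefore $\P(E_n\io\mid\F_k)\geq1/32$ for all $k$, and L\'evy's zero--one law completes the proof.
\end{proof}

Formula \eqref{eq:runs} is easy to evaluate when the tail is regular.

\begin{corol}\label{cor:index}
Suppose that $\|A\|<1$ a.s.\ and that $\P(|X|>cu)=o(\P(|X|>u))$ for every $c>1$. Then $\Lambda(u)\sim\P(|X|>u)$, and
\[
\sup_u\big|\P(M_n\leq u)-\P(|X|\leq u)^n\big|\to0\qquad\mbox{as }n\to\infty.
\]
\end{corol}
\begin{proof}
Given $|X_0^\ast|>u$, the ratio $|X_0^\ast|/u$ tends to $1$ in probability. So for fixed $k\geq1$, we have $|X_k^\ast|/u\leq\|\Pi_{0,k}\|+o(1)$ in conditional probability, and $\|\Pi_{0,k}\|<1$ a.s. Thus $q_m(u)\sim\P(|X|>u)$ for every $m$. Both assertions now follow from Theorem \ref{thm:max}.
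\end{proof}

This applies in the setting of \eqref{eq:LBK}. There, for $u_n=cf^{-1}(\log n)$, we get $\Lambda(u_n)=n^{-c^\rho\lambda^\ast+o(1)}$. The series in Theorem \ref{thm:klass} converges if $c^\rho\lambda^\ast<1$. Together with Corollary \ref{cor:limsup}, this gives $M_n/f^{-1}(\log n)\to(\lambda^\ast)^{-1/\rho}$ a.s.

\section{Example}\label{sec:ex}
We consider the Fleming--Viot process studied in \cite{BKT22}. Two independent Brownian particles start from $Y_0=1$ at time $T_0=0$. When one of them reaches $0$, it jumps to the position of the other, and the two continue independently. Let $T_n$ be the time of the $n$-th jump and $Y_n$ the common position at that time. It was shown in \cite{BKT22} that
\[
\limsup_{n\to\infty}\frac{Y_n}{\sqrt{2T_n\log\log T_n}}=1\qquad\mbox{a.s.},
\]
as for Brownian motion. The exact test distinguishes the two processes.

\begin{thm}\label{thm:FV}
Let $w\geq1$ be a nondecreasing function. The event $\{Y_n>\sqrt{T_n}\,w(T_n)\io\}$ has probability one if
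\[
\int_1^\infty\frac{e^{-w(t)^2/2}}{w(t)}\,\frac{\dd t}{t}=\infty,
\]
and probability zero otherwise.
\end{thm}

By Brownian scaling, $X_n=T_n/Y_n^2$ satisfies \eqref{eq:seq} with $X_0=0$ and $(A,B)\stackrel{d}{=}(Y_1^{-2},T_1Y_1^{-2})$. The map $\zeta\mapsto\zeta^2$ takes the quadrant to the upper half-plane and $1+i$ to $2i$. By conformal invariance, $Y_1^2/2$ is the modulus of a standard Cauchy variable. So $\log A$ is integrable, with mean $-\log2$. Since $\P(T_1>t)=O(1/t)$, condition \eqref{eq:H} holds. The stationary law turns out to be explicit.

\begin{lemma}\label{lem:FV}
The solution of \eqref{eq:affine} is $X\stackrel{d}{=}G^{-2}$, where $G$ is standard normal.
\end{lemma}
\begin{proof}
Let $h_x(t)=x(2\pi t^3)^{-1/2}e^{-x^2/(2t)}$ be the density of the hitting time of $0$ from $x>0$. Let $p_t(x,y)=p_t(y,x)$ be the transition density of Brownian motion killed at $0$. Then $(T_1,Y_1)$ has density $2h_1(t)p_t(1,y)$, and $G^{-2}$ has density $h_1$. If $G$ is independent of $(T_1,Y_1)$, the density of $(G^{-2}+T_1)/Y_1^2$ at $s$ is
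\[
2\int_0^\infty y^2\int_0^{sy^2}h_1(t)p_t(1,y)h_1(sy^2-t)\,\dd t\,\dd y=2\int_0^s\int_0^\infty\frac{h_x(t)h_x(s-t)}{x}\,p_t(1,x)\,\dd x\,\dd t.
\]
Here we put $x=1/y$ and replaced $t$ by $y^2t$. With $v=t(s-t)/s$, we have
\[
\frac{h_x(t)h_x(s-t)}{x}=\frac{h_x(v)}{\sqrt{2\pi s^3}}\qquad\mbox{and}\qquad\int_0^\infty p_t(1,x)h_x(v)\,\dd x=h_1(t+v).
\]
Now $t+v=s(1-r^2)$, where $r=1-t/s$. The substitution $z=r/\sqrt{1-r^2}$ gives
\[
\int_0^sh_1(t+v)\,\dd t=\frac1{\sqrt{2\pi s}}\int_0^\infty e^{-(1+z^2)/(2s)}\,\dd z=\frac12e^{-1/(2s)}.
\]
So the density equals $h_1(s)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:FV}]
Let $w_n\geq1$ be any sequence. By Lemma \ref{lem:FV}, $\P(X<w_n^{-2})=\P(|G|>w_n)\asymp w_n^{-1}e^{-w_n^2/2}$. Corollaries \ref{cor:01} and \ref{cor:BC} (ii) then give
\begin{align}\label{eq:FV}
\P\big(Y_n>\sqrt{T_n}\,w_n\io\big)=\begin{cases}1,&\mbox{if }\sum_nw_n^{-1}e^{-w_n^2/2}=\infty,\\0,&\mbox{otherwise.}\end{cases}
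\end{align}
In particular, $X_n\geq1/n$ for all large $n$. Together with Lemma \ref{lem:descent} and \eqref{eq:diff}, this shows that $\log X_n=o(n)$ a.s. By the strong law of large numbers, $\log T_n=\log X_n+\log Y_n^2\sim n\log2$. Hence
\[
w(e^{n/2})\leq w(T_n)\leq w(e^n)\qquad\mbox{for all large }n.
\]
For each $c>0$, by monotonicity, the series in \eqref{eq:FV} with $w_n=w(e^{cn})$ converges if and only if the integral in the theorem does. Apply this with $c=1/2$ and $c=1$.
\end{proof}

For instance, let $w(t)^2=2\log\log t+a\log\log\log t$ for large $t$. The points $(T_n,Y_n)$ lie above the curve $\sqrt t\,w(t)$ infinitely often if and only if $a\leq1$. For Brownian motion, Kolmogorov's test gives the condition $a\leq3$.

\begin{thebibliography}{99}

\bibitem{And84} D. W. K. Andrews. Non-strong mixing autoregressive processes. \emph{J. Appl. Probab.}, 21:930--934, 1984.

\bibitem{BN61} O. Barndorff-Nielsen. On the rate of growth of the partial maxima of a sequence of independent identically distributed random variables. \emph{Math. Scand.}, 9:383--394, 1961.

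\bibitem{BPP95} I. Benjamini, R. Pemantle, and Y. Peres. Martin capacity for Markov chains. \emph{Ann. Probab.}, 23:1332--1346, 1995.

\bibitem{BCR98} J. Bochnak, M. Coste, and M.-F. Roy. \emph{Real Algebraic Geometry}. Springer, 1998.

\bibitem{BP92} P. Bougerol and N. Picard. Strict stationarity of generalized autoregressive processes. \emph{Ann. Probab.}, 20:1714--1730, 1992.

\bibitem{Bow75} R. Bowen. Smooth partitions of Anosov diffeomorphisms are weak Bernoulli. \emph{Israel J. Math.}, 21:95--100, 1975.

\bibitem{BDM16} D. Buraczewski, E. Damek, and T. Mikosch. \emph{Stochastic Models with Power-Law Tails: The Equation $X=AX+B$}. Springer, 2016.

\bibitem{BKT22} K. Burdzy, B. Ko\l{}odziejek, and T. Tadi\'c. Stochastic fixed-point equation and local dependence measure. \emph{Ann. Appl. Probab.}, 32:2811--2840, 2022.

\bibitem{CK01} N. Chernov and D. Kleinbock. Dynamical Borel--Cantelli lemmas for Gibbs measures. \emph{Israel J. Math.}, 122:1--27, 2001.

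\bibitem{CM18} J. F. Collamore and S. Mentemeier. Large excursions and conditioned laws for recursive sequences generated by random matrices. \emph{Ann. Probab.}, 46:2064--2120, 2018.

\bibitem{DMR} J. Dedecker, F. Merlev\`ede, and E. Rio. Criteria for Borel--Cantelli lemmas with applications to Markov chains and dynamical systems. Preprint, 2019.

\bibitem{DF66} L. E. Dubins and D. A. Freedman. Invariant probabilities for certain Markov processes. \emph{Ann. Math. Statist.}, 37:837--848, 1966.

\bibitem{FK60} H. Furstenberg and H. Kesten. Products of random matrices. \emph{Ann. Math. Statist.}, 31:457--469, 1960.

\bibitem{GK95} P. Glasserman and S.-G. Kou. Limits of first passage times to rare sets in regenerative processes. \emph{Ann. Appl. Probab.}, 5:424--445, 1995.

\bibitem{Gol91} C. M. Goldie. Implicit renewal theory and tails of solutions of random equations. \emph{Ann. Appl. Probab.}, 1:126--166, 1991.

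\bibitem{GG96} C. M. Goldie and R. Gr\"ubel. Perpetuities with thin tails. \emph{Adv. in Appl. Probab.}, 28:463--480, 1996.

\bibitem{GLP} Y. Guivarc'h and \'E. Le Page. On spectral gap properties and extreme value theory for multivariate affine stochastic recursions. Preprint, 2016.

\bibitem{HRRV89} L. de Haan, S. I. Resnick, H. Rootz\'en, and C. G. de Vries. Extremal behaviour of solutions to a stochastic difference equation with applications to ARCH processes. \emph{Stochastic Process. Appl.}, 32:213--224, 1989.

\bibitem{Hit11} P. Hitczenko. Convergence to type I distribution of the extremes of sequences defined by random difference equation. \emph{Stochastic Process. Appl.}, 121:2231--2242, 2011.

\bibitem{II26} A. Iksanov and O. Iksanov. On the tails of Dickman-like perpetuities. arXiv:2604.14396, 2026.

\bibitem{Kes73} H. Kesten. Random difference equations and renewal theory for products of random matrices. \emph{Acta Math.}, 131:207--248, 1973.

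\bibitem{Kla85} M. J. Klass. The Robbins--Siegmund series criterion for partial maxima. \emph{Ann. Probab.}, 13:1369--1370, 1985.

\bibitem{BK18} B. Ko\l{}odziejek. On perpetuities with light tails. \emph{Adv. in Appl. Probab.}, 50:1119--1154, 2018.

\bibitem{LBK} J. Le Bihan and B. Ko\l{}odziejek. Perpetuities with light tails and the local dependence measure. arXiv:2503.18697, 2025.

\bibitem{OB87} G. L. O'Brien. Extreme values for stationary and Markov sequences. \emph{Ann. Probab.}, 15:281--291, 1987.

\bibitem{Roo88} H. Rootz\'en. Maxima and exceedances of stationary Markov chains. \emph{Adv. in Appl. Probab.}, 20:371--390, 1988.

\end{thebibliography}

\end{document}
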